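# A short proof of the coindex and rigidity theorems for homogeneous Gray manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of Schwahn's two theorems on homogeneous nearly Kähler 6-manifolds: the Einstein metrics on $S^3\times S^3$, $\mathbb{CP}^3$ and $F_{1,2}$ have coindex $2$, $1$ and $2$, and the last of them is rigid. One sum-of-squares identity gives the coindex and the infinitesimal deformations of $F_{1,2}$. Rigidity then reduces to the positivity of two elementary integrals over a triangle.

## 1. Introduction

Let $M=G/H$ be one of
$$S^3\times S^3=\mathrm{SU}(2)^3/\Delta \mathrm{SU}(2),\qquad \mathbb{CP}^3=\mathrm{SO}(5)/\mathrm U(2),\qquad F_{1,2}=\mathrm{SU}(3)/T^2 .$$
Let $g$ be the metric induced by $-\frac1{12}$ times the Killing form. It is nearly Kähler, with $\mathrm{Ric}=5g$. Together with the round $S^6$, these are the homogeneous Gray manifolds [Bu].

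A symmetric 2-tensor is *tt* if it is trace-free and divergence-free. The *coindex* of $g$ is the number of eigenvalues below $10$, with multiplicity, of the Lichnerowicz Laplacian $\Delta_L$ on tt-tensors. The tt-tensors with $\Delta_Lh=10h$ form the space $\varepsilon(g)$ of *infinitesimal Einstein deformations*.

**Theorem A** ([S1, Thm. 1.1]). *The coindex of $g$ is $2$ on $S^3\times S^3$, $1$ on $\mathbb{CP}^3$, and $2$ on $F_{1,2}$.*

**Theorem B** ([S1, Thm. 1.2]). *On $F_{1,2}$, the metric $g$ is isolated in the moduli space of Einstein metrics. No nonzero element of $\varepsilon(g)$ is integrable, even to second order.*

### Previous work

Semmelmann, Wang and Wang [SWW] bounded the coindex below by $b_2+b_3$. Moroianu and Semmelmann [MS1, MS2] determined $\varepsilon(g)$. Foscolo [F] showed that the infinitesimal nearly Kähler deformations of $F_{1,2}$ are obstructed.

The only proof of Theorems A and B that I know is Schwahn's. For Theorem A, he uses the comparison formulas of [MS2] to obtain a coupled system for a 2-form and a 3-form. He solves it in four spectral regimes, and then computes codifferentials explicitly on $S^3\times S^3$ and $\mathbb{CP}^3$. For Theorem B, he takes the deformations from [MS1], tabulates their covariant derivatives, and inserts the table into Koiso's obstruction formula [K]. Later general tools include a reformulation of that obstruction [NS] and a Casimir formula for $\Delta_L$ [S2].

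### What is new

1. The identity (6), proved from scratch, replaces the coupled system and its case analysis. It also yields $\varepsilon(g)$ on $F_{1,2}$.
2. One dimension count replaces the codifferential computations.
3. The obstruction is reduced by Stokes' theorem to two $3\times3$ determinants, in (12). Neither Koiso's formula nor a table of covariant derivatives is needed.

The argument also repairs a step in the arXiv version of [S1], where the obstruction is evaluated on only the $J$-linear part of the deformation. See Remark 1.

### Results used

We use no result of [S1], [MS1], [MS2], [SWW] or [F]. We use the standard formulas for normal homogeneous metrics [Be, Ch. 7], the 3-symmetric structure of $M$ [Bu], the Peter–Weyl theorem, and the following general facts.

**(F1)** On an Einstein manifold, $\Delta_L$ preserves tt-tensors, and $\Delta_L\mathrm{Hess}_0f=\mathrm{Hess}_0\Delta f$, where $\mathrm{Hess}_0$ is the trace-free Hessian (Lichnerowicz; see [SS, §2.5]).

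**(F2)** The intrinsic torsion $\tau\in\mathbb R^6\otimes\mathfrak{su}(3)^\perp$ of an $\mathrm{SU}(3)$-structure $(\omega,\Omega)$ determines $(d\omega,d\Omega)$ by an injective equivariant linear map [CS, Thm. 1.1].

**(F3)** The Dirac operator satisfies $\mathcal D^2=\nabla^*\nabla+\frac14\mathrm{scal}$ [LM, Thm. II.8.8].

**(F4)** Let $S$ be the total scalar curvature on the space $\mathcal M$ of metrics with the same volume as $g$. Its critical points are the Einstein metrics, and $\varepsilon(g)$ lies in the kernel of its Hessian at $g$. There is a finite-dimensional submanifold $Z\subset\mathcal M$ through $g$, with $T_gZ=\varepsilon(g)$, such that every Einstein metric in $\mathcal M$ near $g$ is isometric to a point of $Z$ near $g$ (Ebin, Koiso; see [Be, Ch. 4 and Thms. 12.22, 12.49]).

## 2. A sum of squares

All integrals are divided by the total volume. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm.

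Decompose $\mathfrak g=\mathfrak h\oplus\mathfrak m$ orthogonally. For orthonormal $X,Y\in\mathfrak m$, the sectional curvature is
$$K(X,Y)=|[X,Y]_{\mathfrak h}|^2+\tfrac14|[X,Y]_{\mathfrak m}|^2. \tag{1}$$

Since $M$ is 3-symmetric, $\mathfrak m$ has an $H$-invariant orthogonal complex structure $J$ whose $\pm i$-eigenspaces satisfy $[\mathfrak m^+,\mathfrak m^+]\subset\mathfrak m^-$ and $[\mathfrak m^+,\mathfrak m^-]\subset\mathfrak h^{\mathbb C}$. So the 3-form $\langle[X,Y],Z\rangle$ on $\mathfrak m$ has type $(3,0)+(0,3)$. In suitable unitary coordinates $\mathfrak m=\mathbb C^3$, we therefore have $[X,Y]_{\mathfrak m}=-\kappa\,\overline{X\times Y}$ with $\kappa\ge0$.

Let $e_1,e_2,e_3$ be the standard basis, and put $e_{a+3}=Je_a$. For a unit vector $X\in\mathfrak m$, let $\nu=\sum_j|[X,e_j]_{\mathfrak h}|^2$. The Killing form gives $12=2\nu+4\kappa^2$, and (1) gives $5=\nu+\kappa^2$. Hence $\kappa=1$:
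$$[X,Y]_{\mathfrak m}=-\overline{X\times Y}. \tag{2}$$

Let $(u_\alpha)$ be an orthonormal basis of $\mathfrak h$. Define skew endomorphisms of $\mathfrak m$ by $A_j=[e_j,\cdot]_{\mathfrak m}$ and $U_\alpha=[u_\alpha,\cdot]$. The $A_j$ are antilinear and the $U_\alpha$ are complex linear.

We regard elements of $\mathfrak g$ as left-invariant vector fields, and put $\partial_a=\frac12(e_a-ie_{a+3})\in\mathfrak m^+$. Since $[\mathfrak m^+,\mathfrak m^-]\subset\mathfrak h^{\mathbb C}$ and $\langle[\partial_c,\bar\partial_a],u_\alpha\rangle=\langle[u_\alpha,\partial_c],\bar\partial_a\rangle$, we have
$$[\partial_c,\bar\partial_a]=\tfrac12\sum_\alpha (U_\alpha)_{ac}\,u_\alpha. \tag{3}$$

A symmetric 2-tensor is an $H$-equivariant function $h$ from $G$ to the symmetric endomorphisms of $\mathfrak m$. It satisfies
$$u_\alpha(h)=-[U_\alpha,h],\qquad \nabla_jh=e_j(h)+\tfrac12[A_j,h].$$
The $A_j$ drop out of the divergence by total skew-symmetry. Thus, for $X\in\mathfrak m$,
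$$\delta h(X)=-\sum_j\langle e_j(h)X,e_j\rangle=-2\operatorname{Re}\sum_a\partial_a(hX)_a . \tag{4}$$

Define
$$C=-\sum_je_j^2-\sum_\alpha u_\alpha^2,\qquad Dh=\sum_jA_j\circ e_j(h).$$
The operator $C$ is the Casimir operator of the $G$-action. It commutes with $\Delta_L$, and it equals $\Delta$ on functions on $M$. The operator $D$ is formally self-adjoint on $\mathrm{End}(\mathfrak m)$-valued functions. It exchanges complex linear and antilinear endomorphisms.

From now on $h$ is trace-free, and we write
$$h=p+s,\qquad pJ=Jp,\quad sJ=-Js.$$
Thus $p$ is a trace-free Hermitian $3\times3$ matrix.

The next two lemmas are integrated forms of comparison formulas of the kind found in [MS1, MS2, SSW]. In this form they have short direct proofs.

**Lemma 1.** $(\Delta_Lh,h)=(Ch,h)+6\|p\|^2+4\|s\|^2-4(Dp,s)$.

*Proof.* At a point, let $(f_j)$ be an orthonormal eigenbasis of $h$, with eigenvalues $\lambda_j$. The curvature term of $\langle\Delta_Lh,h\rangle$ is $\sum_{j,k}K(f_j,f_k)(\lambda_j-\lambda_k)^2$. For any endomorphism $B$,
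$$|[B,h]|^2=\sum_{j,k}(\lambda_j-\lambda_k)^2\langle Bf_j,f_k\rangle^2. \tag{5}$$
By (1) and (5), the curvature term equals $\sum|[U_\alpha,h]|^2+\frac14\sum|[A_j,h]|^2$. Also
$$|\nabla h|^2=\sum|e_j(h)|^2-2\langle Dh,h\rangle+\tfrac14\sum|[A_j,h]|^2 .$$
Add these, integrate, and use $(Dh,h)=2(Dp,s)$:
$$(\Delta_Lh,h)=(Ch,h)-4(Dp,s)+\tfrac12\sum\|[A_j,h]\|^2 .$$
For $j\ne k$, formula (2) gives $|[f_j,f_k]_{\mathfrak m}|^2=1-\langle Jf_j,f_k\rangle^2$. Using (5) again,
$$\sum|[A_j,h]|^2=\sum_{j,k}(\lambda_j-\lambda_k)^2-|[J,h]|^2=12|h|^2-4|s|^2=12|p|^2+8|s|^2.\qquad\square$$

**Lemma 2.** $\|Dp\|^2+2\|\delta p\|^2=(Cp,p)$.

*Proof.* This is the usual div–curl identity. Let $Y$ run over the three columns of $p$. By (2) and (4),
$$|Dp|^2=8\sum_Y|\bar\partial\times Y|^2,\qquad|\delta p|^2=4\sum_Y|\partial\cdot Y|^2 .$$
Expand $|\bar\partial\times Y|^2=\sum_{a,c}\big(|\bar\partial_aY_c|^2-\bar\partial_aY_c\,\partial_c\bar Y_a\big)$ and integrate by parts:
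$$\int_G|\bar\partial\times Y|^2+|\partial\cdot Y|^2=\int_G\sum_{a,c}\Big(|\bar\partial_aY_c|^2+\big([\partial_c,\bar\partial_a]Y_c\big)\bar Y_a\Big).$$
Now sum over $Y$. Since each $e_j(p)$ is Hermitian, the first term on the right gives $\frac14\sum_j\operatorname{tr}_{\mathbb C}\big(e_j(p)^2\big)$. By (3), the second gives
$$\tfrac12\sum_\alpha\operatorname{tr}_{\mathbb C}\big(U_\alpha[p,U_\alpha]p\big)=\tfrac14\sum_\alpha\operatorname{tr}_{\mathbb C}\big([U_\alpha,p]^2\big) .$$
A Hermitian matrix $P$ has $|P|^2=2\operatorname{tr}_{\mathbb C}(P^2)$. So the total is $\frac18(Cp,p)$. $\square$

Complete the square in Lemma 1 and apply Lemma 2. For every trace-free $h$ we obtain
$$\boxed{\begin{aligned}\big((\Delta_L-10)h,h\big)={}&\tfrac13\big((C-12)p,p\big)+\big((C-12)s,s\big)\\&+6\big\|s-\tfrac13Dp\big\|^2+\tfrac43\|\delta p\|^2 .\end{aligned}} \tag{6}$$

## 3. Proof of Theorem A

Let $\mathcal V_\mu$ be the $\mu$-eigenspace of $C$ on trace-free symmetric 2-tensors. It is finite-dimensional and $\Delta_L$-invariant. The splitting $h=p+s$ gives $\mathcal V_\mu=\mathcal V_\mu^+\oplus\mathcal V_\mu^-$. Since $C$ preserves tt-tensors, we may treat each $\mu$ separately.

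**The case $\mu\ge12$.** By (6), $\Delta_L\ge10$ on $\mathcal V_\mu$. The inequality is strict if $\mu>12$.

**The case $\mu=0$.** These are the $G$-invariant trace-free tensors. They are tt by (4), and $\Delta_L\le6$ on them by Lemma 1.

In the three cases, $H$ acts on $\mathfrak m=\mathbb C^3$ through $\mathrm{SO}(3)$, $\mathrm S(\mathrm U(2)\times\mathrm U(1))$ and $T^2$. As a real module, $\mathfrak m$ is respectively $\mathbb R^3\oplus\mathbb R^3$, a sum of two inequivalent irreducibles, and a sum of three inequivalent irreducibles. The spaces of invariant symmetric forms have dimensions $3,2,3$. Hence $\dim\mathcal V_0=2,1,2$.

**The case $0<\mu<12$.** Central elements of $G$ that lie in $H$ act trivially on tensors. The irreducible representations that can occur, and their Casimir eigenvalues, are therefore as follows.

| $G$ | highest weight | Casimir eigenvalue | values in $(0,12)$ |
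|---|---|---|---|
| $\mathrm{SU}(2)^3$ | $(k_1,k_2,k_3)$, even sum | $\frac32\sum k_a(k_a+2)$ | $9$, for the permutations of $(1,1,0)$ |
| $\mathrm{SO}(5)$ | $k\ge l\ge0$ | $2k(k+3)+2l(l+1)$ | $8$, for $\mathbb C^5$ |
| $\mathrm{SU}(3)$ | $(k,l)$, $k\equiv l \bmod 3$ | $\frac43(k^2+kl+l^2+3k+3l)$ | none |

Restrict the representations $V$ in the last column to $H$. Compare them with $\mathfrak{sl}_3(\mathbb C)$, the complexification of the space in which $p$ takes values.

- For $H=\mathrm{SU}(2)$, labelling irreducibles by dimension, $V=\mathbf 1\oplus\mathbf 3$ and $\mathfrak{sl}_3=\mathbf 3\oplus\mathbf 5$.
- For $H=\mathrm U(2)$, let $E=\mathbb C^2$. Then $V=\mathbf 1\oplus E\oplus E^*$ and $\mathfrak{sl}_3=\mathbf 1\oplus\mathfrak{sl}(E)\oplus(E\otimes\det)\oplus(E\otimes\det)^*$.

In both cases $\dim\mathrm{Hom}_H(V,\mathfrak{sl}_3)=1=\dim V^H$. By the Peter–Weyl theorem, $\dim\mathcal V_\mu^+=\dim\mathcal F_\mu$, where $\mathcal F_\mu$ is the $\mu$-eigenspace of $\Delta$ on functions on $M$.

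Let $N\subset\mathcal V_\mu$ be the span of the eigentensors of $\Delta_L$ with eigenvalue at most $10$. For nonzero $s\in\mathcal V_\mu^-$, Lemma 1 gives $(\Delta_Ls,s)=(\mu+4)\|s\|^2>10\|s\|^2$. So $N\cap\mathcal V_\mu^-=0$, and therefore $\dim N\le\dim\mathcal F_\mu$.

By (F1), $\mathrm{Hess}_0$ maps $\mathcal F_\mu$ into $N$, since $\mu\in\{8,9\}$. This map is injective, because Bochner's formula gives $\|\mathrm{Hess}_0f\|^2=\frac56\mu(\mu-6)\|f\|^2$. Hence $N=\mathrm{Hess}_0\mathcal F_\mu$, which is orthogonal to all tt-tensors. (Comparing multiplicities with gauge directions is an idea going back to Koiso; see [SS, §2.5].)

The coindex is therefore $\dim\mathcal V_0$, which proves Theorem A. $\square$

## 4. The infinitesimal deformations of $F_{1,2}$

Now let $G=\mathrm{SU}(3)$. From here on, $(a,b,c)$ is a cyclic permutation of $(1,2,3)$, and an unmarked sum runs over these three permutations.

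Let $\Theta=x^{-1}dx$ be the Maurer–Cartan form, and put $\theta_a=\Theta_{bc}$. Write $\equiv$ for equality modulo the diagonal entries of $\Theta$. These entries can be ignored when differentiating forms on $M$. From $d\Theta=-\Theta\wedge\Theta$ we get
$$d\theta_a\equiv\bar\theta_b\wedge\bar\theta_c. \tag{7}$$
So $\theta=(\theta_1,\theta_2,\theta_3)$ identifies $\mathfrak m$ with $\mathbb C^3$ as in (2).

Let $\mathcal H$ be the space of trace-free Hermitian $3\times3$ matrices. For $\xi\in\mathcal H$, define functions on $G$ by
$$\Xi=x^{-1}\xi x,\qquad v_a=\Xi_{aa},\qquad z_a=\Xi_{bc}.$$
Then $\sum v_a=0$, and $d\Xi=[\Xi,\Theta]$ gives
$$dv_a=2\operatorname{Re}(\bar z_b\theta_b-\bar z_c\theta_c),\qquad d\bar z_a\equiv(v_b-v_c)\bar\theta_a+z_b\theta_c-z_c\theta_b . \tag{8}$$

**Lemma 3.** *The map $\xi\mapsto h_\xi$ defined by*
$$(h_\xi X)_a=v_aX_a+\tfrac23\big(\bar z_b\bar X_c+\bar z_c\bar X_b\big) \tag{9}$$
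*is an isomorphism from $\mathcal H$ onto $\varepsilon(g)$.*

*Proof.* By Section 3, $\varepsilon(g)\subset\mathcal V_{12}$. By (6), a tensor $h\in\mathcal V_{12}$ satisfies $\Delta_Lh=10h$ if and only if $\delta p=0$ and $s=\frac13Dp$.

Only the adjoint representation has Casimir eigenvalue $12$, so the entries of $p$ are matrix coefficients of it. An off-diagonal entry transforms under $T^2$ by the difference of two roots at an angle of $120^\circ$. This is not a weight of the adjoint representation. Hence $p$ is diagonal.

By (4), the condition $\delta p=0$ now reads $\partial_ap_{aa}=0$ for each $a$. Since $p_{aa}$ is real and $T^2$-invariant, this says that it is right-invariant under the copy of $\mathrm U(2)$ preserving the $a$-th coordinate axis. Up to scale, the only linear form on $\mathcal H$ fixed by this group is the $a$-th diagonal entry $\ell_a$. So $p_{aa}=\ell_a(x^{-1}\xi_ax)$ for some $\xi_a\in\mathcal H$.

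By linear independence of matrix coefficients, $\operatorname{tr}p=0$ means $\sum\xi_a\otimes\ell_a=0$, that is, $\xi_1=\xi_2=\xi_3$. Thus the divergence-free elements of $\mathcal V_{12}^+$ are exactly the tensors $p=\mathrm{diag}(v_1,v_2,v_3)$. By (2) and (8),
$$((Dp)X)_a=-2\big(\partial_bv_c\,\bar X_c-\partial_cv_b\,\bar X_b\big)=2\big(\bar z_b\bar X_c+\bar z_c\bar X_b\big).$$
This gives (9). Finally, $h_\xi$ is tt, because (4) and (8) give $\delta s(X)=-\frac43\operatorname{Re}\sum(z_c\bar X_c-z_b\bar X_b)=0$. $\square$

## 5. Proof of Theorem B

We compute the cubic term of $S$ along $\varepsilon(g)$. Wedge signs are mostly omitted. Put
$$\omega_a=\tfrac i2\theta_a\bar\theta_a,\qquad\omega=\sum\omega_a,\qquad\Omega=\theta_1\theta_2\theta_3 .$$
These forms descend to $M$, and $\mathrm{vol}=\frac16\omega^3=\frac14\operatorname{Re}\Omega\wedge\operatorname{Im}\Omega$. By (7),
$$d\omega_a=\operatorname{Im}\Omega,\qquad d\omega=3\operatorname{Im}\Omega,\qquad d\Omega=2\omega^2. \tag{10}$$

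Fix $h=h_\xi$. Replacing $\theta$ by $e^{th}\theta$ gives $\mathrm{SU}(3)$-structures $(\omega_t,\Omega_t)$ on $M$, with metrics $g_t=g(e^{2th}\cdot,\cdot)$. They all have the same volume form. Dots denote derivatives at $t=0$.

**Lemma 4.** $d\dot\omega=3\operatorname{Im}\dot\Omega$ *and* $d\dot\Omega=4\omega\dot\omega$.

*Proof.* Put $\beta=\sum\bar z_a\theta_a(\omega_c-\omega_b)$. By (9),
$$\dot\omega=2\sum v_a\omega_a,\qquad\dot\Omega=\tfrac23\sum(\bar z_b\bar\theta_c+\bar z_c\bar\theta_b)\theta_b\theta_c=\tfrac{4i}3\beta .$$
By (8) and (10), $d\dot\omega=2\sum dv_a\,\omega_a=4\operatorname{Re}\beta=3\operatorname{Im}\dot\Omega$.

The form $\omega_c-\omega_b$ is closed, and its product with $\bar\theta_b\bar\theta_c$ vanishes. So only the functions $\bar z_a$ need to be differentiated in $d\beta$:
$$d\beta=2i\sum(v_b-v_c)\,\omega_a(\omega_c-\omega_b)+\tfrac i2\,\Omega\sum(z_c\bar\theta_c-z_b\bar\theta_b)=6i\sum v_a\omega_b\omega_c .$$
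Hence $d\dot\Omega=-8\sum v_a\omega_b\omega_c=4\omega\dot\omega$. $\square$

So the nearly Kähler equations hold along the family up to $O(t^2)$. This lets us replace $S$ by the bilinear expression
$$W(t)=\operatorname{Re}\int_M\omega_t\wedge d\Omega_t .$$
This pairing comes from Hitchin [H]. A related comparison of $S$ with a Hitchin-type functional appears in [SF]. The next lemma can be read off from the scalar curvature formula of Bedulli and Vezzoni [BV, Thm. 3.4], but a symmetry argument suffices.

**Lemma 5.** $S(g_t)=5W(t)-30+O(t^4)$.

*Proof.* An $\mathrm{SU}(3)$-structure defines a unit spinor $\psi$, and $\nabla\psi$ is linear in the intrinsic torsion $\tau$. By (F3),
$$\int\mathrm{scal}=4\int\big(|\mathcal D\psi|^2-|\nabla\psi|^2\big)=\int\Phi(\tau),$$
where $\Phi$ is a universal $\mathrm{SU}(3)$-invariant quadratic form on $\mathbb R^6\otimes\mathfrak{su}(3)^\perp=\mathbb R^6\otimes(\mathbb R^6\oplus\mathbb R)$.

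Write $\tau=\tau'+\tau''$, where $\tau'$ lies in the two-dimensional space of invariant vectors and $\tau''$ in its orthogonal complement. Define $w\in\mathbb C$ by $\omega\wedge d\Omega=12w\,\mathrm{vol}$. It is an invariant real-linear function of $\tau$. By Schur's lemma, $w$ depends only on $\tau'$, and $\Phi(\tau)=\Phi(\tau')+\Phi(\tau'')$.

Apply this to the constant rescalings $(r^2\omega,r^3e^{i\phi}\Omega)$ of the structure (10). By (F2) they have $\tau''=0$. They also have $w=e^{i\phi}/r$ and $\mathrm{scal}=30/r^2$. So $w$ is a linear coordinate on the space of invariant vectors, and $\Phi(\tau')=30|w|^2$.

For our family, express $\tau_t$ in the coframe $e^{th}\theta$. By (10), Lemma 4 and (F2), we have $\tau_t=\tau_0+O(t^2)$. Thus $\tau_t''=O(t^2)$ and $w_t=1+O(t^2)$, and
$$S(g_t)=\int\Big(60\operatorname{Re}w_t-30+30|w_t-1|^2+\Phi(\tau''_t)\Big)=5W(t)-30+O(t^4).\qquad\square$$

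**Proposition 6.** $\dfrac{d^3}{dt^3}\Big|_{t=0}S(g_t)=-192\det\xi$.

*Proof.* In each term of $\dddot W$, one factor is differentiated at most once in $t$. Move $d$ onto that factor by Stokes' theorem, and apply (10) and Lemma 4:
$$\dddot W=\int_M2\omega^2\dddot\omega+12\,\omega\dot\omega\ddot\omega+9\operatorname{Re}\ddot\Omega\wedge\operatorname{Im}\dot\Omega+3\operatorname{Re}\dddot\Omega\wedge\operatorname{Im}\Omega . \tag{11}$$
The integrand is now algebraic in $h$. Differentiating $\omega_t^3=\omega^3$ three times shows that the first two terms add up to
$$-4\dot\omega^3=-192\,v_1v_2v_3\,\mathrm{vol}.$$

Let $L=L_p+L_s$ be the derivation of the exterior algebra induced by $h=p+s$, so that $\Omega_t=e^{tL}\Omega$. Since $h$ is trace-free, $L$ kills 6-forms. Applying $L$ to $\operatorname{Re}\ddot\Omega\wedge\operatorname{Im}\Omega$ shows that the last two terms of (11) add up to $-6\operatorname{Re}(L^3\Omega)\wedge\operatorname{Im}\Omega$.

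Only the $(0,3)$- and $(3,0)$-parts of $L^3\Omega$ contribute. Write $sX=\sigma\bar X$. By (9), $\sigma$ is the symmetric matrix with zero diagonal and $\sigma_{bc}=\frac23\bar z_a$.

- The $(0,3)$-part comes from $L_s^3\Omega$. It equals $6\det\sigma\cdot\bar\Omega$.
- The operator $L_p$ preserves type and kills $\Omega$, so the $(3,0)$-part comes from $L_sL_pL_s\Omega$. It equals $\sum_{m,n}|\sigma_{mn}|^2(v_n-v_m)\,\Omega$, which is zero because $\sigma$ is symmetric.

So the last two terms of (11) add up to $-144\operatorname{Re}\det\sigma\cdot\mathrm{vol}$. By Lemma 5,
$$\begin{aligned}\frac{d^3}{dt^3}\Big|_{t=0}S(g_t)&=-240\int\big(4\det\nolimits_{\mathbb C}p+3\operatorname{Re}\det\sigma\big)\\&=-240\int_G\Big(4v_1v_2v_3+\tfrac{16}9\operatorname{Re}(z_1z_2z_3)\Big).\end{aligned} \tag{12}$$

This is a conjugation-invariant cubic form in $\xi\in\mathcal H$, hence a multiple of $\det\xi$. To find the multiple, take $\xi=\mathrm{diag}(\frac23,-\frac13,-\frac13)$, for which $\det\xi=\frac2{27}$.

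Then $\Xi=uu^*-\frac13\mathrm{Id}$, where $u$ is uniformly distributed on $S^5\subset\mathbb C^3$. Put $y_a=|u_a|^2$. The point $(y_1,y_2,y_3)$ is uniformly distributed on the triangle $y_a\ge0$, $\sum y_a=1$. The means of $y_1$, $y_1y_2$ and $y_1y_2y_3$ are $\frac13$, $\frac1{12}$ and $\frac1{60}$. Since $v_a=y_a-\frac13$ and $z_1z_2z_3=y_1y_2y_3$,
$$\int v_1v_2v_3=\frac1{60}-\frac1{12}+\frac19-\frac1{27}=\frac1{135},\qquad\int z_1z_2z_3=\frac1{60}.$$
Therefore (12) equals $-240\cdot\frac8{135}=-\frac{128}9=-192\det\xi$. $\square$

*End of the proof of Theorem B.* On $\mathcal H$ we have $\det\xi=\frac13\operatorname{tr}\xi^3$, whose gradient is the trace-free part of $\xi^2$. If the gradient vanishes, the three real eigenvalues of $\xi$ have equal absolute value and sum zero, so $\xi=0$. By homogeneity, $|\operatorname{grad}\det(\xi)|\ge\gamma|\xi|^2$ for some $\gamma>0$.

The metric $g$ is critical for $S$, and $\varepsilon(g)$ lies in the kernel of the Hessian. So the third derivative of $S$ along a curve in $\mathcal M$ with initial velocity in $\varepsilon(g)$ depends only on that velocity. Parametrize the manifold $Z$ of (F4) by small $\xi\in\mathcal H$, with differential $\xi\mapsto2h_\xi$ at the origin. Proposition 6 gives
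$$S|_Z=30-32\det\xi+O(|\xi|^4).$$
The gradient of $S|_Z$ has norm at least $32\gamma|\xi|^2-O(|\xi|^3)$, so $g$ is an isolated critical point of $S|_Z$. Every Einstein metric in $Z$ is a critical point of $S|_Z$. By (F4), $g$ is isolated in the moduli space.

Finally, suppose that a curve in $\mathcal M$ with initial velocity $h_\xi$ solves the Einstein equation up to $O(t^3)$. Then $dS=O(t^3)$ along it. Differentiating twice in a chart gives $S'''_g(h_\xi,h_\xi,k)=0$ for all $k\in\varepsilon(g)$, since $k$ lies in the kernel of the Hessian. Thus $\xi$ is a critical point of $\det$, and $\xi=0$. $\square$

## 6. Two remarks

**Remark 1.** In §5.1 of the arXiv version of [S1], the only version I have consulted, the deformation is taken to be $p=\mathrm{diag}(v_1,v_2,v_3)$. This tensor corresponds to the coclosed $(1,1)$-form found in [MS1]. By Lemma 1, $(\Delta_Lp,p)=18\|p\|^2$, so a nonzero $p$ does not itself lie in $\varepsilon(g)$. The antilinear term in (9) is required. Proposition 6 shows that the conclusion of [S1] holds once this term is included.

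**Remark 2.** The constant in Proposition 6 can be checked against Koiso's formula, although the proof does not use this. In the notation of [S1, §5.2], the formula reads
$$2(\mathcal E''(h,h),h)=\int\big(10\operatorname{tr}h^3-3I_1+6I_2\big).$$
For $h=h_\xi$ with $\xi=\mathrm{diag}(\frac23,-\frac13,-\frac13)$, a longer direct computation gives the means $\frac2{15}$, $-\frac{14}{27}$ and $\frac19$ for $\operatorname{tr}h^3$, $I_1$ and $I_2$. The right side is then $\frac{32}9$. So the third derivative of $S(g_t)$ is $-(\mathcal E''(2h,2h),2h)=-\frac{128}9$, as above.
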